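\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\sep}{\operatorname{sep}}

\title{Cutoff from every start for the Burnside process on words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the $\ell^p$ mixing time of the Burnside process on words of length $n$, for every fixed alphabet, every $p>1$ and every starting state. In $\ell^2$, either a bounded number of steps suffices or there is a cutoff with a window of one step. For a binary word with $k\le n/2$ ones and $k\to\infty$, the cutoff is at $\log\binom nk/\log(k(n-k))$; for fixed $k$, exactly $k+2$ steps make the chi-square distance bounded. We also give a closed formula for this distance in the binary case, and a counterexample to a conjecture on eigenvalue multiplicities.
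\end{abstract}

\tableofcontents

\section{Introduction}

Diaconis, Lin and Ram \cite{DLR1,DLR2} showed that the Burnside process on binary $n$-tuples mixes in $\ell^2$ in a bounded number of steps from a state with a single one, but needs order $n/\log n$ steps from a balanced state. They asked how the mixing time passes from one behavior to the other. This paper answers that question, for alphabets of any size.

Fix $q\ge2$, put $C_q=\{0,\dots,q-1\}$, and let $S_n$ act on $C_q^n$ by permuting coordinates. The \emph{Burnside process} \cite{Jerrum} moves from a word $x$ as follows:
\begin{itemize}
\item Pick a uniform permutation among those that fix $x$.
\item Write an independent uniform letter on each of its cycles.
\end{itemize}
Let $K=K_n$ be the transition matrix, and let $n_a=n_a(x)$ count the occurrences of the letter $a$ in $x$. The chain is reversible with respect to
\[
\pi(x)=\frac{(q-1)!\,n_0!\cdots n_{q-1}!}{(n+q-1)!}.
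\]
Convergence is measured by
\[
d_p(x,s)=\Big\|\frac{K^s(x,\cdot)}{\pi}-1\Big\|_{\ell^p(\pi)},\qquad \chi^2_x(s)=d_2(x,s)^2,
\]
both nonincreasing in $s$. Throughout, $k=n-\max_a n_a(x)$ is the distance from $x$ to the nearest constant word.

Total variation ($p=1$) is well understood. Crane and Lalley \cite{CL} proved worst-case cutoff at order $\log n$ for a class of chains containing this one. Gaussian profiles were found by Nestoridi and Sly for $q=2$ (see the account in \cite{DLR2}), and by Feng and Paguyo \cite{FP2} for all $q$ and prescribed starts. The $\ell^2$ results known to us are for $q=2$. The case $k=0$ is due to Diaconis and Zhong \cite{DZ}. For $k=1$, the main theorem of \cite{DLR2} gives
\begin{equation}\label{old}
5\cdot16^{-s}\le\chi^2_x(s)\le270\cdot16^{-s}\qquad(n,s\ge3).
\end{equation}
In \cite{DLR1} it is shown that $O(\log n)$ steps suffice for bounded $k$, that the mixing time has order $n/\log n$ for $k\asymp n$, and that there is cutoff at $\frac{\log2}{2}\frac n{\log n}$ for $k=\lfloor n/2\rfloor$.

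The general answer is governed by holding probabilities. Call $y$ a \emph{recoloring} of $x$ if $y_i=f(x_i)$ for some map $f:C_q\to C_q$, and set
\[
T(x)=\max_{y\text{ a recoloring of }x}\ \frac{\log\pi(y)}{\log K(y,y)}.
\]
For a probability vector $\mu$ on $C_q$, let $H_r(\mu)$ be the largest entropy of an image of $\mu$ under a map $C_q\to\{1,\dots,r\}$. Logarithms are natural.

\begin{theorem}\label{main}
Fix $q\ge2$ and $1<p\le\infty$. Let $x=x^{(n)}\in C_q^n$ be any sequence of words with $k\to\infty$, and put $t_p=(1-\frac1p)T(x)$.
\begin{enumerate}
\item For every $\varepsilon>0$, we have $d_p(x,s)\to\infty$ if $s\le(1-\varepsilon)t_p$, and $d_p(x,s)\to0$ if $s\ge(1+\varepsilon)t_p$.
\item There are integers $s_n\sim t_2$ such that $\chi^2_x(s_n-1)\to\infty$ and $\chi^2_x(s_n+1)\to0$.
\item We have $T(x)\sim T^*$, where
\[
T^*=\begin{cases}
\dfrac q{q-1}\,\dfrac{k\log(n/k)}{\log(nk)}&\text{if }k/n\to0,\\[2ex]
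\dfrac q{q-1}\,\dfrac n{\log n}\,\displaystyle\max_{2\le r\le q}\frac{H_r(\mu)}r&\text{if }(n_a/n)_a\to\mu,\text{ not a point mass.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

Cutoff from starts in which two letters have positive limiting frequency was conjectured in \cite[Conjecture 6.4]{DLR1}. The $\ell^1$ part is settled in \cite{FP2}, and Theorem~\ref{main} gives cutoff in $\ell^2$ from all such starts. Two special cases are worth displaying.

\begin{corollary}\label{cor}
For $q=2$ and $k\to\infty$, the $\ell^2$ cutoff time is asymptotic to
\[
\frac{\log\binom nk}{\log(k(n-k))}.
\]
For $q\ge3$, the worst-case $\ell^2$ mixing time is asymptotic to $\frac{q\log3}{6(q-1)}\frac n{\log n}$. It is attained by words that use three letters equally often.
\end{corollary}

Theorem~\ref{main} is proved in Sections~\ref{sec:matrices} and~\ref{sec:proof}. It needs no eigenvalues, which are not known in general for $q\ge3$. Section~\ref{sec:bounded} treats the remaining starts, where $k$ stays bounded.

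\begin{theorem}\label{bounded}
Fix $q\ge2$, $k\ge0$ and $s\ge1$. Let $x\in C_q^n$ consist of a fixed word of $k$ nonzero letters followed by zeros. As $n\to\infty$, the distance $\chi^2_x(s)$ stays bounded if
\[
s>\frac{q(k+q-1)}{2(q-1)},
\]
and tends to infinity otherwise. For $q=2$ the condition is $s\ge k+2$.
\end{theorem}

For $q=2$ everything can be computed. Recall from \cite{DLR1} that the nonzero eigenvalues are $\beta_i=\binom{2i}i^2/16^i$. Section~\ref{sec:binary} proves the following.

\begin{theorem}\label{binary}
Let $n\ge2$, and let $x\in C_2^n$ have $k\le n/2$ ones. For $s\ge1$ we have $\chi_x^2(s)=\sum_{i=1}^{\lfloor n/2\rfloor}W_{2i}\,\beta_i^{2s}$, where
\begin{equation}\label{W}
W_j=(2j+1)\frac{n!\,(n+1)!}{(n-j)!\,(n+j+1)!}\sum_{m=0}^{\min(j,k)}\binom jm\binom{j+m}m\frac{\binom km\binom{n-k}m}{\binom nm}.
\end{equation}
Moreover:
\begin{enumerate}
\item We have $\frac14(k+1)^2\le W_2\le15k^2+15k+5$, and for all $s\ge k+2$,
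\[
W_2\le16^s\chi_x^2(s)\le W_2+135\,(9/16)^{2(s-k-2)}.
\]
\item Let $\tau=\max_{1\le i\le n/2}\frac{\log W_{2i}}{2\log(1/\beta_i)}$. Then $\chi_x^2(s)\ge1$ if $s\le\tau$, and $\chi_x^2(s)<\frac17$ if $s\ge\tau+1$.
\end{enumerate}
\end{theorem}

Part (1) extends \eqref{old} to every $k$ with the exact leading constant, and by Theorem~\ref{bounded} its range of $s$ cannot be enlarged. Part (2) locates the mixing time to within a step for every $n$ and $x$.

Finally, Section~\ref{sec:misc} shows that the multiplicity conjecture of \cite{DLR1,DLR2} fails for $q=15$, and records what remains open.

\section{Products of random stochastic matrices}\label{sec:matrices}

Write $\sigma=1-1/q$ and $(a)_m=a(a+1)\cdots(a+m-1)$. Constants $c,C>0$ may change from line to line and never depend on $n$.

Let $M$ be a $q\times q$ matrix with independent Dirichlet$(\frac1q,\dots,\frac1q)$ rows. Let $n_{ab}$ count the coordinates with $x_i=a$ and $y_i=b$. Summing $q^{-\#\text{cycles}}$ over the permutations that fix both $x$ and $y$ gives
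\begin{equation}\label{rep}
K(x,y)=\prod_a\frac{\prod_b(1/q)_{n_{ab}}}{n_a(x)!}=\E\prod_{i=1}^nM(x_i,y_i),\qquad \pi=\int_\Delta u^{\otimes n}\,du,
\end{equation}
where $du$ is the uniform law on the simplex $\Delta$ of probability vectors. This representation is \cite[Proposition 4.2]{FP1}. It identifies the chain with a cut-and-paste process of Crane \cite{Crane}, and its binary case appears in \cite{DLR2}, following Balogh. For independent copies $M_1,M_2,\dots$ of $M$, we get
\[
K^s=\E[N^{\otimes n}],\qquad N=M_1\cdots M_s.
\]
Almost surely every $M_t$ is invertible with positive entries, and we assume this from now on.

We use two measures of how far the rows of $N$ are from agreeing:
\[
\omega(N)=\max_{B\subseteq C_q}\max_{a,a'}\big(N(a,B)-N(a',B)\big),\qquad
\delta(N)=\max_{a,a',b}\frac{N(a,b)}{N(a',b)}-1.
\]
The first is Dobrushin's coefficient. It is the norm of $N$ on $\bar V=\R^q/\R\one$, where a vector is normed by its maximum minus its minimum. So $\omega$ is submultiplicative, and $\zeta=\E\,\omega(M)<1$. Since $\delta(N)\le\omega(M_1\cdots M_{s-1})/\min_{a,b}M_s(a,b)$, Jensen's inequality gives
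\begin{equation}\label{typical}
\E\,\delta(N)^\alpha\le C_\alpha\zeta^{\alpha s}\qquad(0<\alpha<1/q).
\end{equation}

We first show that product measures mix in bounded time.

\begin{lemma}\label{smooth}
There are $s_0$ and $C$, depending only on $q$, such that $\|u^{\otimes n}K^s/\pi-1\|_\infty\le C\zeta^s$ for all $n$, all $u\in\Delta$ and all $s\ge s_0$.
\end{lemma}

\begin{proof}
Since $u^{\otimes n}K^s=\E[(uN)^{\otimes n}]$, it is enough to show that $uN$ has a density on $\Delta$ that is uniformly within $C\zeta^s$ of $1$. Let $P$ be the Markov operator of the step $u\mapsto uM$. If $u$ is uniform, the table $(u_aM(a,b))_{a,b}$ is Dirichlet with all $q^2$ parameters equal to $1/q$. Its row sums are $u$ and its column sums are $uM$, so $P$ is self-adjoint on $L^2(du)$.

Fix $1<\rho<1/\sigma$, so that the density of a row of $M$ lies in $L^\rho$. Any $u$ has a coordinate $u_a\ge1/q$, and given the other rows, $uM$ is a translate of $u_aM(a,\cdot)$. Hence the density of $uM$ is bounded in $L^\rho$, uniformly in $u$, and $P:L^1\to L^\rho$ is bounded. Interpolating with $P:L^\infty\to L^\infty$ shows that $P:L^v\to L^{\rho v}$ is bounded for all $v\ge1$. So some power $P^m$ is bounded from $L^1$ to $L^2$, and by duality from $L^2$ to $L^\infty$.

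If $f$ is Lipschitz, then $|P^sf(u)-P^sf(u')|\le C_f\zeta^s$. Such $f$ are dense, so by the spectral theorem $P$ has norm at most $\zeta$ on the mean-zero functions in $L^2$. Now apply $P^mP^{s-2m-1}P^m$ to the density of $uM$ minus $1$.
\end{proof}

For $p>1$, the distance is controlled by rare sequences $M_1,\dots,M_s$ that keep some letters apart for a long time. One random variable measures the cost of all such events. For $s\ge2$, define $Z\ge1$ by
\[
Z^{s-1}=\prod_{t=1}^s\prod_{a,b}M_t(a,b)^{-1/(q-1)}.
\]
If $0<\gamma<\sigma$, then $\gamma/(q-1)<1/q$, and therefore
\begin{equation}\label{moment}
\E\,Z^{\gamma(s-1)}=A_\gamma^s\quad\text{for a finite constant }A_\gamma .
\end{equation}
The remaining estimates of this section are deterministic.

Let $2\le r\le q$. Suppose that for each $0\le t\le s$ we are given distinct letters $z_t^1,\dots,z_t^r$, with superscripts read modulo $r$. For $1\le t\le s-1$, let the \emph{leak} $L_{t,i}\in(0,1]$ be the largest of the $q-1$ numbers
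\[
M_t(z_{t-1}^i,z_t^j)\quad(j\ne i),\qquad M_t(z_{t-1}^i,w)\,M_{t+1}(w,z_{t+1}^{i+1})\quad(w\notin\{z_t^1,\dots,z_t^r\}).
\]

\begin{lemma}\label{leak}
For every choice of the letters, $\prod_{t,i}L_{t,i}\ge Z^{-(s-1)}$.
\end{lemma}

\begin{proof}
Each $L_{t,i}$ is at least the geometric mean of its $q-1$ numbers, and all matrix entries are at most $1$. So it suffices to check that each entry $M_t(a,b)$ is used at most once. If $a=z_{t-1}^i$, it can appear only in $L_{t,i}$, in the number indexed by $b$. If $a$ is none of the $z_{t-1}^i$, it can appear only in the $L_{t-1,i}$ with $z_t^{i+1}=b$, in the number indexed by $w=a$.
\end{proof}

\begin{lemma}\label{two}
We have $\omega(N)\le\exp\big(-\frac12(s-1)Z^{-1/2}\big)$ and $\delta(N)\le8eZ/(s-1)^2$.
\end{lemma}

\begin{proof}
Let $h_s$ be the indicator of a nonempty proper set $B\subset C_q$, and put $h_{t-1}=M_th_t$. Let $\underline h_t$ and $\overline h_t$ be the minimum and maximum of $h_t$, attained at $z_t^1$ and $z_t^2$ respectively. Put $o_t=\overline h_t-\underline h_t>0$. As $t$ increases, $\underline h_t$ decreases and $\overline h_t$ increases. Evaluating $h_{t-1}=M_th_t=M_tM_{t+1}h_{t+1}$ at $z_{t-1}^1$ gives
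\[
\underline h_{t-1}\ge\underline h_t+M_t(z_{t-1}^1,z_t^2)\,o_t,\qquad
\underline h_{t-1}\ge\underline h_{t+1}+(M_tM_{t+1})(z_{t-1}^1,z_{t+1}^2)\,o_{t+1}.
\]
The same argument applies to the maximum, so
\begin{equation}\label{incr}
\underline h_{t-1}-\underline h_{t+1}\ge L_{t,1}o_t,\qquad \overline h_{t+1}-\overline h_{t-1}\ge L_{t,2}o_t.
\end{equation}
Adding these, $o_{t+1}/o_{t-1}\ge1+L_{t,1}+L_{t,2}\ge e^{(L_{t,1}+L_{t,2})/2}$. The product of the first $t-1$ of these ratios is at most $(o_t/o_0)^2$. Hence
\begin{equation}\label{growth}
\frac{o_t}{o_0}\ge\exp\Big(\frac14\sum_{v=1}^{t-1}(L_{v,1}+L_{v,2})\Big)\qquad(1\le t\le s).
\end{equation}
Take $t=s$, where $o_s=1$. The arithmetic--geometric mean inequality and Lemma~\ref{leak} bound the sum below by $2(s-1)Z^{-1/2}$. This proves the bound on $\omega(N)$.

Now take $B=\{b\}$, so that $h_0$ is column $b$ of $N$. Sum the first inequality of \eqref{incr} over $t$ and insert \eqref{growth}:
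\[
\frac{2\underline h_0}{o_0}\ge\sum_{t=1}^{s-1}L_{t,1}\exp\Big(\frac14\sum_{v<t}L_{v,2}\Big)
\ge(s-1)\Big(\prod_{t=1}^{s-1}L_{t,1}\,e^{(s-1-t)L_{t,2}/4}\Big)^{1/(s-1)}.
\]
For $0\le L\le1$ we have $e^{(s-1-t)L/4}\ge(s-t)L/4$. By Lemma~\ref{leak} and $(s-1)!\ge((s-1)/e)^{s-1}$, the right side is at least $(s-1)^2/(4eZ)$. Since $\delta(N)$ is the maximum of $o_0/\underline h_0$ over $b$, we are done.
\end{proof}

Thus keeping two letters apart forces $Z\gtrsim s^2$. We next show that keeping $r$ letters apart forces $Z\ge s^{r-o(1)}$. Let $\mc F_r$ be the compact set of products $UV$, where $U$ is a $q\times r$ and $V$ an $r\times q$ stochastic matrix. Distances between matrices are entrywise. The first step of the proof is in the spirit of Blackwell's work on nonhomogeneous chains \cite{Blackwell}.

\begin{lemma}\label{rank}
Fix $2\le r\le q$ and $\xi,\eta>0$. For all large $s$, if $Z\le s^{r-\xi}$ then $N$ is within $\eta$ of $\mc F_{r-1}$.
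\end{lemma}

\begin{proof}
For a stochastic matrix $B$, put $\sep(B)=\max_\Phi\min_i\max_a(B\Phi)(a,i)$, where $\Phi$ ranges over $q\times r$ stochastic matrices. This is continuous in $B$, and $\sep(ABA')\le\sep(B)$ for stochastic $A,A'$.

\emph{Step 1: there is $D$ such that any product of stochastic matrices, at least $D$ of which have $\sep\le3/4$, is within $\eta$ of $\mc F_{r-1}$.} Otherwise take a counterexample for each $D$, and consider the $D$ tail products that begin at the distinguished factors. By the pigeonhole principle two of them, $N'$ and $PN'$, are at distance $o(1)$ as $D\to\infty$. Here $\sep(P)\le3/4$, and the whole product has the form $APN'$. Along a subsequence we obtain limits with $PN'=N'$ and $\sep(P)\le3/4$, but $AN'\notin\mc F_{r-1}$. If $P$ had $r$ recurrent classes, then $\sep(P)$ would be $1$. So it has at most $r-1$, and the Ces\`aro limit $\bar P$ of its powers lies in $\mc F_{r-1}$. Then $AN'=A\bar PN'\in\mc F_{r-1}$, a contradiction.

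\emph{Step 2.} Suppose that a block $M_{t_1+1}\cdots M_{t_2}$ has $\sep>3/4$, witnessed by $\Phi$. For $t_1\le t\le t_2$, let $h_t^i$ be column $i$ of $M_{t+1}\cdots M_{t_2}\Phi$, with maximum $\overline h{}_t^i$ attained at $z_t^i$. These maxima increase with $t$ and lie in $(3/4,1]$. As $\sum_ih_t^i=\one$, we have $h_t^i(z_t^j)<1/4$ for $j\ne i$. In particular $z_t^1,\dots,z_t^r$ are distinct. As in \eqref{incr},
\[
\overline h{}_{t+1}^i-\overline h{}_{t-1}^i\ge L_{t,i}/2\qquad(t_1<t<t_2).
\]
So for each $i$, these $m=t_2-t_1-1$ leaks have sum at most $1$, and hence product at most $m^{-m}$. By Lemma~\ref{leak} applied to the block alone, the block contributes a factor of at least $m^{rm}$ to $Z^{s-1}$.

Now fix an integer $D'>\max(D,rD/\xi)$, and cut $M_1\cdots M_s$ into $D'$ blocks whose lengths differ by at most one. If fewer than $D$ blocks had $\sep\le3/4$, Step 2 would give
\[
\log Z\ge(1-D/D'-o(1))\,r\log s>(r-\xi)\log s.
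\]
So Step 1 applies.
\end{proof}

A matrix near $\mc F_r$ retains little more information about $x$ than a recoloring with $r$ letters does.

\begin{lemma}\label{entropy}
Fix $r$, $\mu\in\Delta$ and $\varepsilon>0$. There is $\eta>0$ with the following property. If a stochastic matrix $N$ is within $\eta$ of $\mc F_r$, and $(n_a(x)/n)_a$ is within $\eta$ of $\mu$, then
\[
N^{\otimes n}(x,y)\le(n+1)^{q-1}e^{n(H_r(\mu)+\varepsilon)}\pi(y)\quad\text{for all }y.
\]
\end{lemma}

\begin{proof}
Let $(X,Y)$ have the empirical law of the pairs $(x_i,y_i)$, and write $H$ for entropy. Since $1/\pi(y)\le(n+1)^{q-1}e^{nH(Y)}$, it is enough to bound
\[
\Psi=\E\log N(X,Y)+H(Y).
\]
This is an upper semicontinuous function of $N$ and the law of $(X,Y)$. By compactness, it suffices to prove $\Psi\le H_r(\mu)$ for any pair $(X,Y)$ with $X\sim\mu$, when $N=UV\in\mc F_r$. We may assume $\Psi>-\infty$. Given $(X,Y)$, let $J=j$ with probability $U(X,j)V(j,Y)/N(X,Y)$. By Gibbs' inequality,
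\begin{align*}
\E\log N(X,Y)&=\E\log U(X,J)+\E\log V(J,Y)+H(J\mid X,Y)\\
&\le-H(J\mid X)-H(Y\mid J)+H(J\mid Y).
\end{align*}
Hence $\Psi\le H(J)-H(J\mid X)$. This mutual information is convex in the conditional law of $J$ given $X$. It is therefore largest when $J$ is a function of $X$, and then it is at most $H_r(\mu)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put $\theta=1-1/p$. By passing to subsequences, we may assume that one of the two cases in part (3) holds. Call them the \emph{sparse} and the \emph{dense} case, in that order. In both cases
\begin{equation}\label{size}
c\,k/\log k\le T^*\le Ck.
\end{equation}
In the sparse case this follows from $\log(nk)=\log(n/k)+2\log k$, and in the dense case from $k\asymp n$. We relabel the letters so that $0$ is the most frequent letter of $x$.

\begin{proposition}\label{lower}
If $1\le s\le\theta T(x)-q$, then $d_p(x,s)\ge cn^\sigma-1$. Also $T(x)\ge(1-o(1))T^*$.
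\end{proposition}

\begin{proof}
The function $\psi(m)=(1/q)_m/m!$ is decreasing, and $\psi(m)\asymp(m+1)^{-\sigma}$. Let $y$ be a recoloring of $x$ by $f$. By \eqref{rep},
\[
K(y,y)=\prod_a\psi(n_a(y)),\qquad K(x,y)=\prod_a\psi(n_a(x)).
\]
Since $n_a(x)\le n_{f(a)}(y)$, each factor of $K(x,y)$ is at least $K(y,y)$. Jumping to $y$ and staying there gives $K^s(x,y)\ge K(y,y)^{s+q-1}$. If $y$ attains $T(x)$, then
\[
1+d_p(x,s)\ge K^s(x,y)\,\pi(y)^{-\theta}\ge K(y,y)^{s+q-1-\theta T(x)}\ge K(y,y)^{-1}\ge cn^\sigma.
\]

In the sparse case, merge all nonzero letters into one. Then $\log(1/\pi(y))\ge k\log(n/k)$ and $\log(1/K(y,y))\le\sigma\log(nk)+C$. In the dense case, use a map attaining $H_r(\mu)$. Then $\log(1/\pi(y))\ge nH_r(\mu)-o(n)$ and $\log(1/K(y,y))\le r\sigma\log n+C$. Both give the second claim.
\end{proof}

The upper bound compares $x$ with the constant word, as is done for total variation in \cite{FP2}. It is important that the constant $c$ below does not depend on $\varepsilon$.

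\begin{proposition}\label{upper}
There is $c=c(p,q)>0$ such that, for every fixed $\varepsilon>0$ and $s=\lceil(1+\varepsilon)\theta T^*\rceil$, we have $d_p(x,s+s_0)\le e^{-cs}$ for all large $n$.
\end{proposition}

\begin{proof}
By \eqref{size}, $s=k^{1+o(1)}$. Let $N=M_1\cdots M_s$ and $\delta=\delta(N)$. Define the random densities
\[
g=\frac{N^{\otimes n}(x,\cdot)K^{s_0}}\pi,\qquad g_0=\frac{N(0,\cdot)^{\otimes n}K^{s_0}}\pi,
\]
and put $G=\|g-g_0\|_\infty$. Then $\E g=K^{s+s_0}(x,\cdot)/\pi$. Lemma~\ref{smooth} gives $g_0\le C$ and $\|\E g_0-1\|_\infty\le C\zeta^s$. As $\|g-g_0\|_1\le2$, we have $\|g-g_0\|_p\le2G^\theta$, and so
\begin{equation}\label{reduce}
d_p(x,s+s_0)\le C\zeta^s+2\,\E\,G^\theta.
\end{equation}
We have three bounds on $G$:
\begin{equation}\label{three}
G\le C\big((1+\delta)^k-1\big),\qquad G\le\frac C{\pi(x)},\qquad G\le C+\max_y\frac{N^{\otimes n}(x,y)}{\pi(y)}.
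\end{equation}
The first holds because the product measures defining $g$ and $g_0$ differ in only $k$ factors. For the second, $N^{\otimes n}(x,\cdot)\le\pi(x)^{-1}\int(uN)^{\otimes n}du$, and Lemma~\ref{smooth} applies to each $uN$. The third holds because $K$ contracts $\ell^\infty$.

Put $\alpha=\min(\theta,\frac1{2q})$. On $\{\delta\le1/k\}$ we have $G^\theta\le C(k\delta)^\alpha$. By \eqref{typical}, this event contributes at most $Ck\zeta^{\alpha s}$ to $\E G^\theta$.

On $\{\delta>1/k\}$, Lemma~\ref{two} gives $Z\ge s^{1/2}$ for large $n$. Choose $\xi\in(0,\frac12)$ and $\gamma_1$ with
\[
\frac\sigma{(1+\varepsilon)(1-2\xi)}<\gamma_1<\sigma.
\]
We claim that on this event,
\begin{equation}\label{claim}
\log G\le(1+o(1))\frac{\sigma T^*}{1-2\xi}\log Z,
\end{equation}
where the $o(1)$ is deterministic. Then $G^\theta\le Z^{\gamma_1s}$ for large $n$. Taking $\gamma\in(\gamma_1,\sigma)$ in \eqref{moment} gives
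\[
\E[G^\theta;\ \delta>1/k]\le A_\gamma^s\,s^{-(\gamma(s-1)-\gamma_1s)/2}\le e^{-s}
\]
for large $n$. With \eqref{reduce}, this proves the proposition.

It remains to prove \eqref{claim}. If $\delta\le k^{-\xi}$, then $\log G\le C+k^{1-\xi}=o(T^*)$, which suffices. Otherwise $\delta\ge k^{-\xi}(1+\delta)/2$, and Lemma~\ref{two} gives
\begin{equation}\label{Zbig}
Z\ge k^{2-2\xi}(1+\delta)
\end{equation}
for large $n$. We now separate the two cases.

\emph{Sparse case.} Put $\ell=\log(n/k)$, which tends to infinity. Since $1/\pi(x)\le(n+1)^{q-1}(eqn/k)^k$, we have $\log(1/\pi(x))\le(1+o(1))k\ell$. Let $v=\min(\log(1+\delta),\ell)$. The first two bounds in \eqref{three}, together with \eqref{Zbig}, give
\[
\log G\le C+(1+o(1))kv,\qquad\log Z\ge(1-\xi)(2\log k+v).
\]
Since $kv/(2\log k+v)\le k\ell/(2\log k+\ell)=\sigma T^*$, the claim follows.

\emph{Dense case.} Here $s=n^{1+o(1)}$, and \eqref{Zbig} gives $Z\ge s^{2-3\xi}$. Let $r$ be the largest integer in $[2,q]$ with $Z\ge s^{r-3\xi}$. If $r<q$, Lemma~\ref{rank} applied with $r+1$ shows that $N$ is within $o(1)$ of $\mc F_r$. If $r=q$, then $N\in\mc F_r$ trivially. By Lemma~\ref{entropy} and the third bound in \eqref{three},
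\[
\log G\le n(H_r(\mu)+o(1))\le(1+o(1))\,\sigma T^*\,r\log n.
\]
Since $\log Z\ge(1-2\xi)\,r\log s$, the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two propositions together force $\theta T(x)-q\le(1+\varepsilon)\theta T^*+O(1)$ for every $\varepsilon>0$. Hence $T(x)\sim T^*$, and parts (1) and (3) follow.

For part (2), the spectral theorem writes $\chi_x^2(s)$ as a positive combination of powers $\lambda^{2s}$. So $F(s)=\log\chi_x^2(s)$ is convex. (This is the usual starting point for $\ell^2$ cutoff; see \cite{CSC}.) Let $m$ be the least integer with $F(m)\le0$, so that $m\sim t_2$. Put $\Lambda=F(m-1)-F(m)$. For fixed $\varepsilon>0$, Proposition~\ref{upper} gives integers $m'\sim(1+\varepsilon)m$ with $F(m')\le-cm$. By convexity and $F(m-1)>0\ge F(m)$,
\[
\Lambda\ge\frac{-F(m')}{m'-m+1}\ge\frac{c-o(1)}\varepsilon,\qquad
F(m+1)\le\frac{F(m')}{m'-m}\le-\frac{c-o(1)}\varepsilon.
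\]
As $\varepsilon$ is arbitrary, $\Lambda\to\infty$ and $F(m+1)\to-\infty$. Convexity also gives $F(m-2)\ge\Lambda$. If $F(m-1)\ge\Lambda/2$, take $s_n=m$. Otherwise $F(m)\le-\Lambda/2$, and we take $s_n=m-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement is part (3) of Theorem~\ref{main} with $q=2$. For the second, $H_r(\mu)/r\le(\log r)/r\le(\log3)/3$, with equality when $r=3$ and $\mu$ is uniform on three letters. Sparse starts have $T^*=o(n/\log n)$. Starts with bounded $k$ mix in bounded time, as we show next.
\end{proof}

\section{Mixing time analysis from nearly constant states}\label{sec:bounded}

Let $\mc P_j\subseteq\ell^2(\pi)$ be the span of the functions that depend on at most $j$ coordinates. Let $\mc E_j$ be the orthogonal complement of $\mc P_{j-1}$ in $\mc P_j$. Put $W_j(x)=\sum f(x)^2$, summed over a real orthonormal basis of $\mc E_j$. For a stochastic matrix $M$, write $\bar M$ for the map it induces on $\bar V=\R^q/\R\one$.

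\begin{lemma}\label{filt}
Let $M$ be any random stochastic matrix for which $\E[M^{\otimes n}]$ is self-adjoint on $\ell^2(\pi)$. Then $\E[M^{\otimes n}]$ preserves $\mc E_j$, and its restriction is similar to the direct sum of $\binom nj$ copies of $\E[\bar M^{\otimes j}]$.
\end{lemma}

\begin{proof}
The space $\mc P_j$ is spanned by the tensors in $(\R^q)^{\otimes n}$ with at most $j$ factors different from $\one$. Since $M\one=\one$, the operator $M^{\otimes n}$ preserves $\mc P_j$. The quotient $\mc P_j/\mc P_{j-1}$ is a sum of copies of $\bar V^{\otimes j}$, one for each $j$-set of coordinates, and $M^{\otimes n}$ acts on each copy by $\bar M^{\otimes j}$. Take expectations, and use self-adjointness to identify the quotient with $\mc E_j$.
\end{proof}

Return to the Burnside process, and let $\lambda_j$ be the spectral radius of $\E[\bar M^{\otimes j}]$. In the projective tensor norm, $\bar N^{\otimes j}$ has norm at most $\omega(N)^j$. Thus $\lambda_j^s\le\E\,\omega(N)^j$ for all $s$. In particular $\lambda_j\le\zeta$ for $j\ge1$, so once $\chi_x^2(s)$ is bounded it decays geometrically, uniformly in $n$.

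Fix $\gamma<\sigma$. Lemma~\ref{two} and the inequality $e^{-y}\le(m/y)^m$, with $m=2\gamma(s-1)$, give $\omega(N)^j\le(4Z^{1/2}/j)^{2\gamma(s-1)}$. Apply \eqref{moment}, take $s$th roots, and let $s\to\infty$:
\begin{equation}\label{eig}
\lambda_j\le A_\gamma(4/j)^{2\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bounded}]
Write $x=(x',0,\dots,0)$, where $x'$ has length $k$, and put $\kappa=k+q-1$. The condition in the theorem is $2\sigma s>\kappa$.

Suppose that it holds. We first show that
\begin{equation}\label{christoffel}
\sum_{i\le j}W_i(x)=\max_{0\ne f\in\mc P_j}\frac{f(x)^2}{\|f\|_2^2}\le\frac1{\pi(x')}\binom{j+\kappa}j^2,
\end{equation}
where $\pi(x')$ is the stationary mass of $x'$ in $C_q^k$. Condition $\pi$ on its first $k$ letters being $x'$. The remaining letters are then drawn independently from a Dirichlet vector $u$ with parameters $1+n_a(x')$. The variable $v=1-u_0$ has density $\kappa v^{\kappa-1}$ and is independent of $(u_a/v)_{a\ne0}$. So for $f\in\mc P_j$, the conditional expectation of $f$ given $v$ is a polynomial $R(v)$ of degree at most $j$. It satisfies $R(0)=f(x)$, and by Jensen's inequality
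\[
\int_0^1R(v)^2\,\kappa v^{\kappa-1}dv\le\|f\|_2^2/\pi(x').
\]
The Jacobi polynomial $P_i^{(\kappa-1,0)}(1-2v)$ has value $\binom{i+\kappa-1}i$ at $v=0$, and squared norm $\kappa/(2i+\kappa)$ for this density \cite{AAR}. Expand $R$ in these polynomials. The Cauchy--Schwarz inequality and the telescoping sum
\[
\sum_{i=0}^j\frac{2i+\kappa}\kappa\binom{i+\kappa-1}i^2=\binom{j+\kappa}j^2
\]
then give \eqref{christoffel}.

Choose $\gamma<\sigma$ with $2\gamma s>\kappa$. Grouping the degrees dyadically, \eqref{eig} and \eqref{christoffel} yield
\[
\chi_x^2(s)\le\sum_{j\ge1}\lambda_j^{2s}W_j(x)\le C\sum_{i\ge0}2^{-4\gamma si}\,2^{2\kappa i}<\infty,
\]
uniformly in $n$.

Now suppose $2\sigma s\le\kappa$. By \eqref{rep}, the measures $\pi$, and likewise the measures $K_n^s(x,\cdot)$, are consistent as $n$ varies. So the densities $g_n=K_n^s(x,\cdot)/\pi$ form a martingale under the limiting measure $\pi_\infty$ on infinite words. In particular $\chi_x^2(s)=\|g_n\|_2^2-1$ is nondecreasing in $n$. If it were bounded, $g_n$ would converge in $L^2$, and the functions $g_n^2$ would be uniformly integrable. But the cylinder $B_n$ determined by $x$ has measure $\pi(x)\asymp n^{-\kappa}\to0$, while $K(x,x)\asymp n^{-\sigma}$ gives
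\[
\int_{B_n}g_n^2\,d\pi_\infty\ge\frac{K(x,x)^{2s}}{\pi(x)}\ge c\,n^{\kappa-2\sigma s}\ge c.
\]
This contradiction completes the proof.
\end{proof}

\section{Orthogonal polynomials and the binary chain}\label{sec:binary}

Let $q=2$ and $l=n-k$. Instead of summing the squares of the eigenvectors of \cite{DLR2}, we read off $W_j(x)$ from the holding probabilities of a family of chains with common eigenspaces. The link between beta averages and Legendre polynomials used below is classical; see \cite{Koelink}.

\begin{proof}[Proof of Theorem \ref{binary}]
For $0<\alpha<1$, let $M(0,0)$ and $M(1,1)$ be independent Beta$(\alpha,1-\alpha)$ variables, and put $K^{(\alpha)}=\E[M^{\otimes n}]$. Then
\[
\pi(x)K^{(\alpha)}(x,y)=\frac{(\alpha)_{n_{00}}(1-\alpha)_{n_{01}}(1-\alpha)_{n_{10}}(\alpha)_{n_{11}}}{(n+1)!}
\]
is symmetric in $x$ and $y$. Since $\bar V$ is one-dimensional, Lemma~\ref{filt} shows that $K^{(\alpha)}$ acts on $\mc E_j$ by the scalar
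\[
\rho_j(\alpha)=\E\big(M(0,0)-M(1,0)\big)^j=\sum_i(-1)^i\binom ji\frac{(\alpha)_{j-i}(1-\alpha)_i}{(j-i)!\,i!}.
\]
The Burnside process is $\alpha=\frac12$. In that case $M(0,0)-M(1,0)$ has the law of $\frac12(\cos\phi-\cos\phi')$, and hence of $\sin\phi\sin\phi'$, for independent uniform angles. So $\rho_{2i}(\frac12)=\beta_i$, and $\rho_j(\frac12)=0$ for odd $j$. This gives $\chi_x^2(s)=\sum_{i\ge1}W_{2i}(x)\beta_i^{2s}$. For general $\alpha$, the diagonal entry of $K^{(\alpha)}$ is
\begin{equation}\label{diag}
\frac{(\alpha)_k(\alpha)_l}{k!\,l!}=\pi(x)\sum_{j=0}^nW_j(x)\rho_j(\alpha).
\end{equation}

Let $B$ be Beta$(\alpha,1-\alpha)$, so that $\E B^a(1-B)^b=(\alpha)_a(1-\alpha)_b/(a+b)!$. Then $\rho_j(\alpha)=\E\,\mathsf P_j(B)$, where
\[
\mathsf P_j(u)=\sum_i\binom ji^2u^{j-i}(u-1)^i=\frac1{j!}\partial^j[u^j(u-1)^j]
\]
is the Legendre polynomial on $[0,1]$. Put $R(u)=\sum_i\binom ki\binom liu^{n-i}(u-1)^i$. By the Pfaff--Saalsch\"utz formula \cite{AAR},
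\[
\E R(B)=\frac{(\alpha)_n}{n!}\,{}_3F_2(-k,-l,1-\alpha;\,1,1-\alpha-n;\,1)
=\frac{(\alpha)_n}{n!}\,\frac{(l+1)_k(\alpha)_k}{k!\,(\alpha+l)_k}=\frac{(\alpha)_k(\alpha)_l}{k!\,l!}.
\]
The map $u^r\mapsto\E B^r=(\alpha)_r/r!$ preserves degrees, so it is injective on polynomials. Therefore \eqref{diag} says that $R=\pi(x)\sum_jW_j(x)\mathsf P_j$. By orthogonality,
\begin{equation}\label{coef}
\pi(x)W_j(x)=(2j+1)\int_0^1R\,\mathsf P_j\,du.
\end{equation}

Leibniz's rule gives $\frac1{m!}\partial^m[u^n(u-1)^m]=\sum_i\binom mi\binom niu^{n-i}(u-1)^i$. Vandermonde's identity gives $\sum_m\binom km\binom lm\binom mi=\binom ki\binom{n-i}k$. Since $\binom ni\binom{n-i}k=\binom nk\binom li$, we obtain
\[
R=\binom nk^{-1}\sum_m\binom km\binom lm\frac1{m!}\,\partial^m[u^n(u-1)^m].
\]
Integrating by parts $m$ times,
\[
\int_0^1\mathsf P_j\,\partial^m[u^n(u-1)^m]\,du=\int_0^1\mathsf P_j^{(m)}u^n(1-u)^m\,du,
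\]
which is zero for $m>j$. For $m\le j$, use the Rodrigues formula
\[
u^m(u-1)^m\mathsf P_j^{(m)}=\frac{(j+m)!}{(j-m)!\,j!}\,\partial^{j-m}[u^j(u-1)^j]
\]
and integrate by parts $j-m$ more times. The integral becomes
\[
\frac{(j+m)!}{(j-m)!\,j!}\,\frac{(n-m)!}{(n-j)!}\int_0^1u^n(1-u)^j\,du=\frac{(j+m)!\,(n-m)!\,n!}{(j-m)!\,(n-j)!\,(n+j+1)!}.
\]
Substituting into \eqref{coef}, with $1/\pi(x)=(n+1)\binom nk$, proves \eqref{W}.

\medskip
We turn to part (1). Formula \eqref{W} gives
\[
W_2=\frac{5n(n-1)}{(n+2)(n+3)}\Big(1+\frac{6kl}n+\frac{3k(k-1)l(l-1)}{n(n-1)}\Big).
\]
The first factor lies in $[\frac12,5]$. As $l\ge n/2$, the second lies between $1+3k+\binom k2$ and $1+6k+3k(k-1)$. This gives the bounds on $W_2$.

For the rest of the proof, $\pi$ denotes $3.14\ldots$. The sequence $(i+\frac14)\beta_i$ increases to $1/\pi$, as one sees from the ratio of consecutive terms and Wallis' formula. For even $j\ge4$, put $J=j+\frac12$ and $y_j=4\beta_{j/2}$. Then $y_j\le9/16$ and $Jy_j\le8/\pi$. In \eqref{W}, the ratio of factorials is at most $1$, we have $\binom lm\le\binom nm$, and $\binom jm\binom{j+m}m\le J^{2m}/m!^2$. Also $\binom kmz^{k-m}\le(1-z)^{-m}$ for $0\le z<1$, by the binomial theorem. Therefore
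\[
W_jy_j^{2k}\le2J\sum_m\frac{(Jy_j)^{2m}}{m!^2}\binom kmy_j^{2(k-m)}
\le2J\sum_{m\ge0}\frac1{m!^2}\Big(\frac{64/\pi^2}{1-81/256}\Big)^m\le78.2\cdot2J.
\]
By convexity of $u^{-3}$,
\[
\sum_{j\ge4\text{ even}}2Jy_j^4\le(8/\pi)^4\int_{7/2}^\infty u^{-3}du<1.72.
\]
Hence $\sum_{j\ge4\text{ even}}W_jy_j^{2k+4}<135$. Part (1) follows, because $16^s\chi_x^2(s)=W_2+\sum_{j\ge4\text{ even}}W_jy_j^{2s}$.

For part (2), if $s\le\tau$ then some term $W_{2i}\beta_i^{2s}$ is at least $1$. If $s\ge\tau+1$, then each term is at most $\beta_i^2$, and
\[
\sum_{i\ge1}\beta_i^2\le\pi^{-2}\sum_{i\ge1}(i+\tfrac14)^{-2}\le\frac4{3\pi^2}<\frac17.\qedhere
\]
\end{proof}

\section{Miscellaneous remarks}\label{sec:misc}

By Lemma~\ref{filt}, a number $\lambda$ has multiplicity $\sum_ja_j\binom nj$ as an eigenvalue of $K_n$, where $a_j$ is its multiplicity in $\E[\bar M^{\otimes j}]$. It is conjectured in \cite[Conjecture 6.2]{DLR1}, and again in \cite{DLR2}, that for fixed $q$ every nonzero eigenvalue has multiplicity $a_\lambda\binom n{b_\lambda}$ for all $n$. The sequences $n\mapsto\binom nj$ are linearly independent, so this says that only one $a_j$ is nonzero. That is false.

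\begin{proposition}\label{counter}
Let $q\ge6$. Then $\frac1{24}\prod_{i=1}^5(1-\frac iq)$ is an eigenvalue of $\E[\bar M^{\otimes9}]$, and $\frac1{36}\prod_{i=1}^4(1-\frac iq)$ is an eigenvalue of $\E[\bar M^{\otimes10}]$. For $q=15$ both equal $2002/151875$, so the multiplicity conjecture fails.
\end{proposition}

The proof, which uses Schur--Weyl duality, is in the appendix.

Several refinements of Theorem~\ref{main} are not proved here. The one-step window is obtained only for $p=2$, where convexity is available. For $q\ge3$ the cutoff is located only to first order, and we have no analogue of \eqref{W}. The alphabet is also fixed throughout; for total variation bounds when $q$ grows with $n$, see \cite{FP1}.

\appendix
\section{Verifying the repeated eigenvalue}

\begin{proof}[Proof of Proposition \ref{counter}]
We treat two cases together. Each has a degree $j$, a list $\mathbf b$ of four block sizes, and a Young diagram $\nu$ with four rows:
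\[
(j,\mathbf b,\nu)=\big(9,\,(3,2,2,2),\,(3,2,2,2)\big)\quad\text{or}\quad\big(10,\,(3,3,2,2),\,(5,3,1,1)\big).
\]
Let $\mc Q$ be the set of partitions of $\{1,\dots,j\}$ with block sizes $\mathbf b$.

\emph{Step 1: the Specht module $S^\nu$ occurs once in $\R^{\mc Q}$, and not in the permutation module of any other type of set partition without singletons.} We use standard facts on symmetric functions \cite{Macdonald}. Types with at most three blocks contain only diagrams with at most three rows. The two modules $\R^{\mc Q}$ have Frobenius characteristics
\[
h_3(s_6+s_{42}+s_{222})\quad\text{and}\quad(s_6+s_{42})(s_4+s_{22}).
\]
By the Littlewood--Richardson rule, $s_\nu$ occurs once, in $h_3s_{222}$ and in $s_{42}s_{22}$ respectively. The only other types are $(4,2,2,2)$ and $(2,2,2,2,2)$, for $j=10$. By Pieri's rule, the four-row diagrams of the first all contain $(2,2,2)$. The diagrams of the second have even rows. Neither is true of $(5,3,1,1)$.

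\emph{Step 2: reduction to a Gram matrix.} Use the counting inner product on functions on $C_q^j$, and identify $\bar V^{\otimes j}$ with $(\one^\perp)^{\otimes j}$. For a set partition $P$, let $\one_P$ be the indicator of the words that are constant on each block. Let $e_P$ be its projection to $(\one^\perp)^{\otimes j}$. For $P,P'\in\mc Q$, form the bipartite multigraph on their eight blocks in which edge $i$ joins the two blocks containing $i$. Expanding the projection gives
\begin{equation}\label{gram}
\Gamma(P,P'):=\langle e_P,e_{P'}\rangle=\sum_{A\subseteq\{1,\dots,j\}}(-1/q)^{j-|A|}q^{c(A)},
\end{equation}
where $c(A)$ counts the components of the spanning subgraph with edge set $A$. By Step 1 and Schur's lemma, $\Gamma$ acts on $S^\nu\subset\R^{\mc Q}$ by a scalar $g(q)$. Since $c(A)\ge8-|A|$, the function $q^{j-8}g(q)$ is a polynomial.

Take a nonzero $v\in S^\nu$ and put $f=\sum_Pv_Pe_P$. Then $\|f\|^2=g(q)\|v\|^2$, and $\langle\one_P,f\rangle=g(q)v_P$ for $P\in\mc Q$. For every other $P$ we have $\langle\one_P,f\rangle=0$: this is immediate if $P$ has a singleton, and follows from Step 1 otherwise.

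By the definition of the chain, $K_jf(x)$ is the average of $q^{-|P|}\langle\one_P,f\rangle$, where $P$ is the cycle partition of a uniform permutation fixing $x$. Suppose that $x$ uses at least four letters. Then $P\in\mc Q$ is possible only if the letter classes of $x$ form a partition in $\mc Q$ and each class is a single cycle. The latter has probability $1/\prod b_i$. Thus
\[
K_jf=\frac{g(q)}{q^4\prod b_i}\sum_{P\in\mc Q}v_P\one_P
\]
at such $x$. At all other words both sides vanish, because they lie in the isotypic component of a diagram with four rows. Projecting to $(\one^\perp)^{\otimes j}$, we find that $g(q)/(q^4\prod b_i)$ is an eigenvalue of $\E[\bar M^{\otimes j}]$ whenever $g(q)\ne0$.

\emph{Step 3: the roots of $g$.} If $q\le4$, then $\dim\one^\perp<4$, so $f=0$ by Schur--Weyl duality. Hence $1,2,3,4$ are roots of $g$.

We claim that every nonzero complex root is a positive integer. Over all set partitions,
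\[
\langle\one_P,\one_{P'}\rangle=\sum_{R}q(q-1)\cdots(q-|R|+1),
\]
where $R$ runs over the common coarsenings of $P$ and $P'$. This gives the classical triangular factorization of the Gram matrix, whose determinant is therefore $\prod_Rq(q-1)\cdots(q-|R|+1)$. Now project each $\one_P$ to $\one^\perp$ in all of its non-singleton coordinates. This is a unitriangular change over $\mathbb Q[q,q^{-1}]$, and it makes the Gram matrix block diagonal according to the set of singletons. By Step 1, $g(q)$ is an eigenvalue of the block with no singletons. So a nonzero root of $g$ is a root of the determinant, which proves the claim.

\emph{Step 4: the sum of the roots.} We expand $\Gamma$ for large $q$. In a diagonal entry, a block of size two contributes a factor $q-1$, and a block of size three contributes $q-3+2/q$. So the diagonal entries are $q^4-dq^3+O(q^2)$, where $d=\sum\binom{b_i}2$ is $6$ or $8$ respectively.

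If the multigraph of $P,P'$ has $c$ components, then \eqref{gram} is $O(q^c)$. The coefficient of $q^c$ is $1$ if the multigraph has no bridge, and $0$ otherwise. Three components occur exactly when $P'$ is obtained by re-splitting the union of two blocks of $P$. Checking the sizes $(2,2)$, $(3,2)$ and $(3,3)$ shows that there is then no bridge exactly when $P'$ is obtained from $P$ by a transposition. If $\mathsf A$ is the adjacency matrix of this relation on distinct partitions, then
\[
\Gamma=q^4I+q^3(\mathsf A-dI)+O(q^2).
\]

The sum of all transpositions acts on $\R^{\mc Q}$ as $dI+\mathsf A+\mathsf A'$. Here $\mathsf A'$ is the part of $\mathsf A$ that re-pairs two blocks of size two; each such move comes from two transpositions. This sum acts on a Specht module by the sum of the contents of its diagram, which for $\nu$ is $-6$ or $5$ respectively.

The matrix $\mathsf A'$ acts only on the blocks of size two. On those blocks, Step 1 places us in $S^{222}$ or $S^{22}$. The same content formula for these diagrams reads $-3=3+2\mathsf A'$ or $0=2+2\mathsf A'$. So $\mathsf A'$ acts on $S^\nu$ by $-3$ or $-1$, and $\mathsf A$ acts by $-9$ or $-2$. Consequently
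\[
g(q)=q^4-15q^3+O(q^2)\quad(j=9),\qquad g(q)=q^4-10q^3+O(q^2)\quad(j=10).
\]

For $j=9$, the monic quintic $qg(q)$ has roots $1,2,3,4$ and root sum $15$, so its last root is $5$. For $j=10$, the monic sextic $q^2g(q)$ has nonnegative roots with sum $10$, including $1,2,3,4$, so its other two roots are $0$. Dividing $g(q)$ by $24q^4$ and $36q^4$ respectively gives the stated eigenvalues. At $q=15$ they agree, because $\frac1{24}(1-\frac5{15})=\frac1{36}$.
\end{proof}

\end{document}
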